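# Schubert singularities that are not quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generic determinantal rings over $\mathbb C$ are rings of invariants of reductive groups, so they are simple as modules over their rings of differential operators. We show that both properties fail for two standard generalizations. Specifically, we find:

- a Schubert variety of flags in $\mathbb C^9$ with a hypersurface singularity whose local ring is not $D$-simple;
- a condition on a permutation, satisfied with probability tending to $1$, that forces its Schubert variety to have a point that is not $D$-simple; and
- for every $t\ge3$, a ladder determinantal ring of $t\times t$ minors that is not $D$-simple.

None of these rings is a pure subring of a regular ring. The bound $t\ge 3$ is sharp. The proofs use identities among minors to retract each variety, in codimension one, onto a trinomial hypersurface, where a multigrading controls the differential operators.

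## Introduction

There are two classical explanations for the mild singularities of varieties defined by rank conditions. The first is invariant theory. Matrices of rank at most $r$ form the quotient of a vector space by $GL_r$. Reductive quotients of smooth varieties are Cohen–Macaulay [HR74], have rational singularities [Bou87], and are of klt type [BGLM24]. The second explanation is the Frobenius morphism. It proves that Schubert varieties [Ram85] and ladder determinantal varieties [CH97] have rational singularities, without presenting them as quotients.

Could the first explanation cover these larger classes too? Differential operators provide a test. A direct summand of a polynomial ring is *$D$-simple*: every nonzero element is sent to $1$ by some differential operator [Smi95, Proposition 3.1]. Levasseur and Stafford, who studied differential operators on determinantal rings, asked which rings have this property [LS89, Question 0.13.3]. In positive characteristic all local rings of Schubert varieties have it, because they are strongly $F$-regular ([LRT06] and [Smi95, Theorem 2.2]).

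In characteristic zero, Hsiao asked whether Gorenstein rational singularities are always $D$-simple [Hsi15]. Mallory showed that the cone over a cubic surface is not [Mal21], and Höring, Liu, and Shao found further examples among cones over Fano manifolds [HLS22]. To our knowledge, neither $D$-simplicity nor the existence of quotient presentations had been decided for Schubert varieties or for two-sided ladders. We answer both questions in the negative for both classes.

The method is to work with matrices instead of flags. On a variety of matrices a minor may factor into many pieces, and then a three-term identity among minors becomes an equation
$$xy+a_1\cdots a_p+b_1\cdots b_q=0. \tag{1}$$
Write $Z_{p,q}\subset\mathbb C^{p+q+2}$ for this hypersurface. Its multigrading is fine enough to reduce questions about differential operators to counting poles on $\mathbb P^1$. When $\frac1p+\frac1q\le\frac12$, the count shows that no operator lowers degrees.

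### Example

Consider the invertible $9\times9$ matrices $g$ such that
$$g_{ij}=0\ \text{ for } i+j\le4,\qquad (g^{-1})_{ij}=0\ \text{ for } i+j\ge16.$$
The flags spanned by their rows form the $24$-dimensional Schubert variety $X_{432159876}$. It contains an open set isomorphic to $Z_{4,4}\times\mathbb C^{15}$, where
$$Z_{4,4}=\{xy+a_1a_2a_3a_4+b_1b_2b_3b_4=0\}.$$
Every differential operator on $Z_{4,4}$ preserves the maximal ideal of the origin. Hence $X_{432159876}$ has a point where it is not, even formally, a quotient of a smooth variety by a reductive group.

Our main theorems supply:

- Schubert varieties with transverse singularity exactly $Z_{p,q}$ (Theorem A);
- an obstruction to $D$-simplicity that can be read from any permutation matrix (Theorem B); and
- ladder determinantal rings that are not $D$-simple (Theorem C).

Several of the tools are borrowed. Excluding operators of negative degree by studying their symbols goes back to Bernstein, Gelfand, and Gelfand [BGG72], and it underlies [Hsi15, Mal21]. Trinomials are the standard equations for torus actions of complexity one [HS10]. Lemmas 1.1.3 and 3.3.2 are variants of Smith's argument for direct summands.

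### Organization

Part 1 gives the definitions and states the theorems. Part 2 derives consequences and compares them with the cases where quotient presentations exist. Part 3, which does not depend on Part 2, constructs the retractions. The proofs of Theorems A, B, and C are completed in Section 3.7.

### Conventions

The ground field is $\mathbb C$. Varieties are reduced and irreducible, points are closed, and regular rings are noetherian. Permutations are written in one-line notation.

# Part 1. The main theorems

## 1.1. Differential operators and pure subrings

Let $D(R)$ be the ring of $\mathbb C$-linear differential operators on $R$. Operators on an affine variety extend uniquely to its open subsets, and the formation of $D(R)$ commutes with localization.

**Definition 1.1.1.** A domain $R$ is **$D$-simple** if each nonzero $f\in R$ satisfies $\delta(f)=1$ for some $\delta\in D(R)$. A point of a variety is $D$-simple if its local ring is.

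Thus a point $y$ of an affine variety $Y$ is $D$-simple exactly when each nonzero $f\in\mathbb C[Y]$ satisfies $\delta(f)(y)\ne0$ for some $\delta\in D(\mathbb C[Y])$. Since $D(\mathbb C[Y])f$ is an ideal, $\mathbb C[Y]$ is $D$-simple if and only if all points of $Y$ are.

**Lemma 1.1.2.** *If $(y,y')$ is a $D$-simple point of $Y\times Y'$, then $y$ is a $D$-simple point of $Y$. The converse holds when $Y'$ is open in an affine space.*

*Proof.* We may take $Y$ and $Y'$ affine. An operator $\delta$ on the product gives the operator $f\mapsto\delta(f)|_{Y\times\{y'\}}$ on $Y$, which proves the first claim. For the second, some iterated partial derivative of a nonzero polynomial with coefficients in $\mathbb C[Y]$ is a nonzero element of $\mathbb C[Y]$. ∎

A ring map $R\to A$ is **pure** if $M\to M\otimes_RA$ is injective for all $R$-modules $M$. Split maps, faithfully flat maps, and their composites are pure.

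**Lemma 1.1.3.** *If the local ring of a variety at a point admits a pure map to a regular ring, then the point is $D$-simple.*

*Proof.* Write the local ring as $R_{\mathfrak m}$, with $R$ a finitely generated domain, and let $R_{\mathfrak m}\to A$ be the pure map. Let $\mathcal E$ be the injective hull of $R/\mathfrak m$. A socle generator of $\mathcal E$ has nonzero image in $\mathcal E\otimes A$. This image survives in the localization at some maximal ideal containing $\mathfrak mA$, and hence in the completion $A'$ there. Therefore $\mathcal E\to\mathcal E\otimes A'$ is injective. Applying $\operatorname{Hom}_R(-,\mathcal E)$ yields an $R$-linear map $\rho:A'\to\widehat{R_{\mathfrak m}}$ with $\rho(1)=1$.

In particular, a nonzero $f\in R$ stays nonzero in $A'$. By Cohen's theorem, $A'$ is a power series ring over a field containing $\mathbb C$. So $\partial(f)=1$ for some $\partial\in D(A')$. The composite $\rho\partial:R\to\widehat{R_{\mathfrak m}}$ is a differential operator taking $f$ to $1$.

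The modules of principal parts of $R$ are finitely presented, and $\widehat{R_{\mathfrak m}}$ is flat over $R$. Hence $\rho\partial$ is an $\widehat{R_{\mathfrak m}}$-linear combination of operators in $D(R)$. One of them takes $f$ outside $\mathfrak m$. ∎

If a reductive group $G$ acts on a smooth affine variety $V$, then $\mathbb C[V]^G$ is a direct summand of $\mathbb C[V]$. This remains true after completing both rings along a maximal ideal of $\mathbb C[V]^G$. A point that is not $D$-simple is therefore not formally isomorphic to any point of any such quotient $V/\!/G$.

## 1.2. Schubert varieties and their dots

The **dots** of $w\in S_n$ are the cells $(i,w(i))$ of the $n\times n$ grid. The **matrix Schubert variety** $\overline X_w$ consists of the matrices in which each northwest submatrix has rank at most the number of dots it contains.

Let $B$ and $B_+$ be the groups of invertible lower and upper triangular matrices. Fulton showed that $\overline X_w$ is the closure of $BwB_+$, where $w$ denotes the matrix with $1$'s at the dots [Ful92]. As in [KM05], the **Schubert variety** is
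$$X_w=B\backslash(\overline X_w\cap GL_n).$$

For $p,q\ge2$ and $n=p+q+1$, set
$$w_{p,q}=(p,\ldots,2,1,\ \ p+1,\ \ n,n-1,\ldots,p+2).$$
Grade $\mathbb C[Z_{p,q}]$ by $\deg x=\deg y=\frac12$, $\deg a_i=\frac1p$, and $\deg b_j=\frac1q$.

**Theorem A.** *The Schubert variety $X_{w_{p,q}}$ has an open subset isomorphic to the product of $Z_{p,q}$ with an affine space. If $\frac1p+\frac1q\le\frac12$, then $\mathbb C[Z_{p,q}]$ has no nonzero differential operator of negative degree, so the origin of this open subset is not $D$-simple.*

For arbitrary $w$, partially order the set $\Pi$ of dots by declaring $h\le k$ when $h$ lies weakly northwest of $k$. Then $k$ covers $h$ when $h<k$ and the rectangle with these two corners contains no other dot. The cover relations index the Schubert divisors in $X_w$.

**Theorem B.** *Suppose that some dot of $w$ covers at least $p$ dots and is covered by at least $q$ dots, where $\frac1p+\frac1q\le\frac12$. Then $X_w$ has a point that is not $D$-simple, and $\mathbb C[\overline X_w]$ is not $D$-simple. Neither the local ring at that point nor $\mathbb C[\overline X_w]$ is a pure subring of a regular ring.*

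The minimal pairs $(p,q)$ are $(4,4)$, $(3,6)$, and $(6,3)$.

**Example 1.2.1.** In $w_{4,4}=432159876$, the dot $(5,5)$ covers four dots and is covered by four. More generally, Theorem B applies whenever nine consecutive entries of $w$ have the relative order of $432159876$.

## 1.3. Ladder determinantal rings

A **ladder** is a finite set $L$ of cells with the following property: if $L$ contains the northeast and southwest corners of a rectangle, then it contains the other two corners. Mirror images of ladders are also called ladders.

Place a variable in each cell of $L$. Let $R_t(L)$ be the quotient of the resulting polynomial ring by the $t\times t$ minors lying wholly in $L$. It is a normal domain [Nar86, Con95]. Our examples are the bands
$$L_t=\{(i,j)\mid 0\le i,j\le t+5\ \text{ and }\ |i-j|\le t+1\},$$
obtained from a square by removing ten cells at each of two opposite corners.

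**Theorem C.** *Let $t\ge3$. Then $R_t(L_t)$ is not $D$-simple, and hence is not a pure subring of a regular ring. The same holds for $R_t(L)$ whenever $L_t$ can be obtained from the ladder $L$ by deleting rows and columns.*

# Part 2. Applications

## 2.1. Almost all Schubert varieties

**Corollary 2.1.1.** *Let $G$ be simple of type $A$, $B$, $C$, or $D$ and rank $r$. Among the Schubert varieties in its full flag variety, the proportion whose points are all $D$-simple is at most*
$$(1-1/9!)^{\lfloor r/9\rfloor}.$$
*The same bound holds for those having only reductive quotient singularities.*

*Proof.* In this proof $B$ is a Borel subgroup of $G$, and $Y_u=\overline{BuB/B}$. The Dynkin diagram contains one of type $A_{r-1}$. Hence the Weyl group has a standard parabolic subgroup $W_J\cong(S_9)^k$ with $k=\lfloor r/9\rfloor$. Write $u=u^Ju_J$, with $u_J\in W_J$ and $u^J$ minimal in its coset.

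The preimage in $G/B$ of the cell $Bu^JP_J/P_J$ is isomorphic to $\mathbb C^{\ell(u^J)}\times P_J/B$. This isomorphism takes $BuB/B$ to $\mathbb C^{\ell(u^J)}\times Bu_JB/B$. Taking closures, we find an open subset $\mathbb C^{\ell(u^J)}\times Y_{u_J}$ in $Y_u$.

Now $Y_{u_J}$ is a product of $k$ Schubert varieties of flags in $\mathbb C^9$. When $u$ is uniformly random, these are independent and uniformly random. If one of them is $X_{432159876}$, then $Y_u$ has a point that is not $D$-simple, by Theorem A and Lemma 1.1.2. ∎

## 2.2. Bernstein–Sato polynomials

An element $f$ of a domain $R$ has a Bernstein–Sato polynomial if there are $\delta(s)\in D(R)[s]$ and a nonzero $\beta(s)\in\mathbb C[s]$ with $\delta(s)f^{s+1}=\beta(s)f^s$ for all integers $s\ge0$. Every nonzero function on a smooth affine variety has one.

**Corollary 2.2.1.** *Let $\frac1p+\frac1q\le\frac12$, and let $\mathcal O$ be the local ring of $X_{w_{p,q}}$ at the origin in Theorem A. No nonzero $f\in\mathbb C[Z_{p,q}]$ vanishing at the origin has a Bernstein–Sato polynomial in $\mathcal O$.*

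*Proof.* Write $\mathcal O$ as a localization of $S'=\mathbb C[Z_{p,q}][\mathbf z]$, and give the variables $\mathbf z$ degree zero. If $\delta\in D(S')$ has negative degree, then so does the operator on $\mathbb C[Z_{p,q}]$ that takes $f$ to the coefficient of $\mathbf z^\gamma$ in $\delta(f\mathbf z^\alpha)$. These operators all vanish by Theorem A, so $\delta=0$.

The lowest degree of a term defines a valuation $\nu$ on $S'$, and $\nu$ is nonnegative on $\mathcal O$. Since $D(\mathcal O)=\mathcal O\cdot D(S')$, no operator on $\mathcal O$ lowers the value of $\nu$ on an element of $S'$. But $\nu(f^{s+1})>\nu(f^s)$. Hence $\beta(s)=0$ for all integers $s\ge0$. ∎

## 2.3. Where quotient presentations exist

The ring $R_1(L)$ is a field. The ring $R_2(L)$ is a normal affine semigroup ring, so it is a direct summand of a polynomial ring [Hoc72]. Together with Theorem C, this gives an exact threshold.

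**Corollary 2.3.1.** *The rings $R_t(L)$ are $D$-simple for all ladders $L$ if and only if $t\le2$. The same is true with "direct summands of polynomial rings" in place of "$D$-simple".* ∎

It also matters that $L_t$ is cut on two sides. The next observation is presumably known, and we include it for comparison.

**Proposition 2.3.2.** *Fix $m_1\ge\cdots\ge m_k$, $n_1\le\cdots\le n_k$, and ranks $r_1,\ldots,r_k$. Let $Y$ consist of the fillings of the union of the northwest $m_\ell\times n_\ell$ rectangles in which the $\ell$th rectangle has rank at most $r_\ell$. Then $Y$ is the quotient of a vector space by $\prod_\ell GL_{r_\ell}$.*

*Proof.* Put $W_\ell=\mathbb C^{r_\ell}$. A point of the vector space consists of:

- maps $\phi_\ell:W_\ell\to W_{\ell+1}$;
- for each column $j$, a vector $v_j$ in the first $W_\ell$ with $n_\ell\ge j$; and
- for each row $i$, a covector $\xi_i$ on the last $W_\ell$ with $m_\ell\ge i$.

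By the first fundamental theorem, the invariants are generated by the composites $\xi_i\phi\cdots\phi v_j$. There is one for each cell, and they form a point of $Y$ because the $\ell$th rectangle factors through $W_\ell$.

Every point of $Y$ arises this way. Embed the column space of its $\ell$th rectangle in $W_\ell$. Let $v_j$ be the $j$th column, let $\phi_\ell$ extend truncation of columns, and let $\xi_i$ extend the $i$th coordinate. ∎

Up to affine space factors, these one-sided ladder varieties include the matrix Schubert varieties of all $2143$-avoiding permutations [Ful92, Proposition 9.6]. In particular, Schubert varieties in Grassmannians are $D$-simple at every point.

Theorem B gives a sufficient condition for failure, not a classification, so we ask the following.

**Question 2.3.3.** Is $D$-simplicity of Schubert varieties governed by pattern avoidance? Does it ever fail for flags in $\mathbb C^n$ with $n\le8$?

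# Part 3. Retraction onto a trinomial

## 3.1. Overview

Section 3.2 bounds the degrees of differential operators on $Z_{p,q}$. Section 3.3 shows that $D$-simplicity passes to a retract, even when the retraction is defined only in codimension one. Section 3.4 realizes $Z_{p,q}$ as a variety of matrices. Sections 3.5 and 3.6 construct retractions onto it from matrix Schubert varieties and from bands.

## 3.2. Degrees of differential operators

The polynomial (1) is irreducible. The singular locus of $Z_{p,q}$ lies in $\{x=y=\prod a_i=\prod b_j=0\}$, which has codimension three in $Z_{p,q}$. Hence $S=\mathbb C[Z_{p,q}]$ is a normal domain.

**Proposition 3.2.1.** *If $\frac1p+\frac1q\le\frac12$, then $S$ has no nonzero differential operator of negative degree.*

*Proof.* Put $(n_1,n_2,n_3)=(2,p,q)$. Rename the variables $T_{ij}$, for $1\le j\le n_i$, so that (1) reads $M_1+M_2+M_3=0$ with $M_i=\prod_jT_{ij}$. Let $\Lambda$ be the quotient of $\mathbb Z^{p+q+2}$ that identifies the exponent vectors of $M_1,M_2,M_3$. Both $S$ and $D(S)$ are $\Lambda$-graded, and this refines the given grading.

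It is enough to treat a nonzero $\Lambda$-homogeneous operator $\delta$. Represent its degree by an integer vector $\lambda=(\lambda_{ij})$, and put $|\lambda_i|=\sum_j\lambda_{ij}$. Then $\deg\delta=\sum_i|\lambda_i|/n_i$.

*Step 1: the symbol.* Let $m$ be the order of $\delta$. The iterated commutator $[\cdots[\delta,f_1],\ldots,f_m]\in S$ is symmetric in the $f_k$ and is a derivation in each. It defines a nonzero form $\sigma$ of degree $m$ on the module $\Omega_S$ of differentials. This form takes values in $S$ and extends to all localizations. With indeterminates $\theta_{ij}$, write
$$\sigma\Big(\sum_{i,j}\theta_{ij}\frac{dT_{ij}}{T_{ij}}\Big)=T^\lambda\,\Phi(\theta).$$

The polynomial $\Phi$ is nonzero, since the $dT_{ij}/T_{ij}$ span the differentials of the fraction field. Its coefficients have $\Lambda$-degree zero, so they are Laurent polynomials in the ratios $M_i/M_k$. We regard them as rational functions on the line $\{M_1+M_2+M_3=0\}\subset\mathbb P^2$. They are regular away from the three points $o_i=\{M_i=0\}$.

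Differentiating (1) gives $\sum_{i,j}M_i\,dT_{ij}/T_{ij}=0$. Thus, for an indeterminate $\tau$,
$$\Phi(\theta_{ij}+\tau M_i)=\Phi(\theta_{ij}). \tag{2}$$

*Step 2: poles.* Let $\varepsilon_i\in\mathbb Z$ be the largest pole order at $o_i$ among the nonzero coefficients of $\Phi$. Let $\Phi_i\in\mathbb C[\theta]$ be the leading coefficient of the Laurent expansion of $\Phi$ at $o_i$, so $\Phi_i\ne0$.

The ideal $(T_{ij})$ of $S$ is prime. The localization there is a discrete valuation ring with uniformizer $T_{ij}$, in which all other variables are units. Its valuation therefore restricts to the order of vanishing at $o_i$.

After replacing the single indeterminate $\theta_{ij}$ by $T_{ij}\theta_{ij}$, the coefficients of $T^\lambda\Phi$ lie in this valuation ring. So every monomial $\theta^\alpha$ occurring in $\Phi_i$ satisfies $\lambda_{ij}-\varepsilon_i+\alpha_{ij}\ge0$. Letting $j$ vary, we conclude that
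$$\Phi_i\text{ is divisible by a monomial in }\theta_{i1},\ldots,\theta_{in_i}\text{ of degree at least }n_i\varepsilon_i-|\lambda_i|. \tag{3}$$

*Step 3: restriction to a plane.* Choose a complex vector $\theta^0$ at which none of $\Phi_1,\Phi_2,\Phi_3$ vanishes. Substitute $\theta_{ij}=\theta^0_{ij}+c_i$, where $c_3=-c_1-c_2$. Then $\Phi$ becomes a nonzero polynomial in $c_1,c_2$, say of degree $k$. Each $\Phi_i$ becomes a nonzero polynomial of degree at most $k$, and each $\theta_{ij}$ becomes a polynomial of degree one. Hence (3) gives
$$n_i\varepsilon_i-|\lambda_i|\le k\qquad(i=1,2,3). \tag{4}$$

Let $\Psi$ be the part of degree $k$ of the restricted $\Phi$. By the choice of the $\varepsilon_i$, the coefficients of $M_1^{\varepsilon_1}M_2^{\varepsilon_2}M_3^{\varepsilon_3}\Psi$ are binary forms of degree $\varepsilon_1+\varepsilon_2+\varepsilon_3$ in the algebraically independent elements $M_1,M_2$.

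By (2), this polynomial is invariant under translating $(c_1,c_2)$ along $(M_1,M_2)$. It is therefore a multiple of $(c_1M_2-c_2M_1)^k$ by an element of $\mathbb C(M_1,M_2)$. That element is a polynomial by Gauss's lemma. Consequently
$$k\le\varepsilon_1+\varepsilon_2+\varepsilon_3. \tag{5}$$

Combining (4) and (5) gives
$$k\le\sum_i\frac{k+|\lambda_i|}{n_i}=k\Big(\frac12+\frac1p+\frac1q\Big)+\deg\delta\le k+\deg\delta,$$
so $\deg\delta\ge0$. ∎

Under the hypothesis of the proposition, the maximal ideal of the origin is stable under $D(S)$. Thus neither the origin nor $S$ is $D$-simple.

## 3.3. Retractions in codimension one

**Definition 3.3.1.** An affine variety $Y$ **retracts in codimension one** onto a normal affine variety $Z$ if there are an open set $U\subseteq Y$ and morphisms $s:Z\to Y$ and $\pi:U\to Z$ such that:

1. the complement of $s^{-1}(U)$ has codimension at least two in $Z$; and
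2. $\pi\circ s$ is the restriction of an automorphism of $Z$.

**Lemma 3.3.2.** *If $Y$ retracts in codimension one onto $Z$ and $\mathbb C[Y]$ is $D$-simple, then so is $\mathbb C[Z]$.*

*Proof.* Composing $\pi$ with an automorphism, we may assume $\pi\circ s$ is the identity. For $\delta\in D(\mathbb C[Y])$ and $f\in\mathbb C[Z]$, the function
$$\bar\delta(f)=s^*\delta(\pi^*f)$$
is regular on $s^{-1}(U)$, and hence on $Z$ by normality. The identity $[\bar\delta,f]=s^*[\delta,\pi^*f]\pi^*$ shows, on iteration, that $\bar\delta$ is a differential operator.

If $f\ne0$, then $\pi^*f$ is a nonzero rational function on $Y$. Choose a nonzero $h\in\mathbb C[Y]$ with $h\,\pi^*f\in\mathbb C[Y]$, and choose $\delta'$ taking this product to $1$. Then $\delta=\delta'\circ h$ satisfies $\bar\delta(f)=1$. ∎

## 3.4. The trinomial as a slice

For $v\in S_n$, let $\Omega_v$ be the affine space of matrices with $1$'s at the dots of $v$ and $0$'s due east and due south of the dots. We use the local product decomposition of Kazhdan and Lusztig ([KL79, Lemma A.4]; see [WY08, Section 3] for its matrix form). It says that if $v\in\overline X_w$, then $X_w$ has an open subset isomorphic to the product of $\Omega_v\cap\overline X_w$ with an affine space.

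In this section $n=p+q+1$, $w=w_{p,q}$, and
$$v=(n,\ \ p,\ldots,2,\ \ p+1,\ \ n-1,\ldots,p+2,\ \ 1).$$

**Proposition 3.4.1.** *The variety $N=\Omega_v\cap\overline X_w$ is isomorphic to $Z_{p,q}$. Up to signs, the coordinates of $g\in N$ are*
$$a_i=g_{i,\,p+1-i},\qquad b_j=(g^{-1})_{n+1-j,\,p+1+j},\qquad x=g_{1,\,p+1},\qquad y=g_{p+1,\,1}.$$

*Proof.* Only the rank conditions at the southeast corners of the diagram of $w$ are needed to define $\overline X_w$ [Ful92, Lemma 3.10]. Here they say that the northwest $k\times l$ submatrix has rank $0$ when $k+l=p$, and rank at most $p+1$ when $k+l=n+p+1$.

For invertible $g$, the southeast $(n-l)\times(n-k)$ submatrix of $g^{-1}$ has rank equal to $n-k-l$ plus the rank of the northwest $k\times l$ submatrix of $g$. So on $GL_n$ the conditions become
$$g_{ij}=0\ \text{ for } i+j\le p,\qquad(g^{-1})_{ij}=0\ \text{ for } i+j\ge n+p+3. \tag{6}$$

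A matrix in $\Omega_v$ and its inverse have the block forms
$$g=\begin{pmatrix}z&\xi&1\\ \eta&C&0\\1&0&0\end{pmatrix},\qquad g^{-1}=\begin{pmatrix}0&0&1\\0&C^{-1}&-C^{-1}\eta\\1&-\xi C^{-1}&\xi C^{-1}\eta-z\end{pmatrix}.$$
Here $C=\operatorname{diag}(P,1,Q)$. The blocks $P$ and $Q$ have sizes $p-1$ and $q-1$, with $1$'s on the antidiagonal, $0$'s below it, and arbitrary entries above it. Split $\xi=(\xi',x,\xi'')$ and $\eta=(\eta',y,\eta'')$ accordingly.

As coordinates on $\Omega_v$, we may replace $Q,\xi'',\eta''$ by
$$Q^{-1},\qquad\xi^*=\xi''Q^{-1},\qquad\eta^*=Q^{-1}\eta''.$$
The matrix $Q^{-1}$ has $1$'s on the antidiagonal, $0$'s above it, and arbitrary entries below it.

The first half of (6) sets $z=0$ and leaves only the $a_i$ free in $\xi',P,\eta'$. These are the last entry of $\xi'$, the entries just above the antidiagonal of $P$, and the last entry of $\eta'$. By the cofactor formula,
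$$\xi'P^{-1}\eta'=a_1a_p\,(P^{-1})_{p-1,p-1}=\pm a_1\cdots a_p.$$

Likewise, the second half of (6), apart from the condition at $(n,n)$, leaves only the $b_j$ free in $\xi^*,Q^{-1},\eta^*$. Up to sign, these are the first entry of $\xi^*$, the entries just below the antidiagonal of $Q^{-1}$, and the first entry of $\eta^*$. Hence
$$\xi''Q^{-1}\eta''=\xi^*Q\eta^*=\pm b_1\cdots b_q.$$

The remaining condition is $\xi C^{-1}\eta=0$. It reads $\pm a_1\cdots a_p+xy\pm b_1\cdots b_q=0$, which is (1) after changing signs. ∎

The origin of $N$ is the matrix $v$. All matrices in $N$ have determinant $\det v=\pm1$.

## 3.5. Minors of order ideals

Now let $w$ be arbitrary. For a set $I\subseteq\Pi$ of dots, define
$$\Delta_I(g)=\det\big(g_{\operatorname{row}h,\ \operatorname{col}k}\big)_{h,k\in I}.$$
When $I$ is the set of dots in a northwest rectangle, Knutson and Miller use this minor to cut out Schubert divisors [KM05, Section 3.2]. We need it for all order ideals $I$.

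**Lemma 3.5.1.** *There are nonzero rational functions $\tau_h$ on $\overline X_w$, for $h\in\Pi$, such that $\Delta_I=\prod_{h\in I}\tau_h$ for every order ideal $I$. In particular, $\Delta_I\Delta_J=\Delta_{I\cap J}\Delta_{I\cup J}$ on $\overline X_w$ for order ideals $I$ and $J$.*

*Proof.* Let $g=\beta w\gamma$ with $\beta\in B$ and $\gamma\in B_+$. The Cauchy–Binet formula gives
$$\Delta_I(g)=\sum_{|K|=|I|}\det(\beta_{\operatorname{row}h,\operatorname{row}k})_{h\in I,k\in K}\ \det(\gamma_{\operatorname{col}k,\operatorname{col}h})_{k\in K,h\in I}.$$
A nonzero term requires one bijection $K\to I$ that weakly increases rows and another that weakly increases columns.

Let $\mu_i$ be the largest column of a dot of $I$ in row $i$ or below, with $\mu_i=0$ if there is none. Put $\varphi(h)=\operatorname{col}h-\mu_{\operatorname{row}h}$. As $\mu$ weakly decreases, the two bijections give $\sum_K\varphi\le\sum_I\varphi$. Because $I$ is an order ideal, $\varphi\le0$ on $I$ and $\varphi>0$ off $I$. This forces $K=I$.

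Thus $\Delta_I(g)=\prod_{(i,j)\in I}\beta_{ii}\gamma_{jj}$ on the dense set $BwB_+$. Take $\tau_h=\Delta_{\le h}/\Delta_{<h}$. ∎

**Proposition 3.5.2.** *Let $p,q\ge2$. If a dot $e$ of $w$ covers distinct dots $d_1,\ldots,d_p$ and is covered by distinct dots $u_1,\ldots,u_q$, then $\overline X_w\cap GL_n$ retracts in codimension one onto $Z_{p,q}$.*

*Proof.* Number the $d_i$ and the $u_j$ from north to south. Each list is an antichain, so the set $\Pi'=\{d_i\}\cup\{e\}\cup\{u_j\}$ forms the pattern $w_{p,q}$.

*The section.* Identify $Z_{p,q}$ with $N$. For $g\in N$, let $s(g)$ have $g$ in the rows and columns of $\Pi'$, with $1$'s at the other dots of $w$ and $0$'s elsewhere. This matrix is invertible. The rank of each northwest submatrix is the rank of a northwest submatrix of $g$ plus the number of other dots inside it. Hence $s(g)\in\overline X_w$.

The pullback $s^*\Delta_I$ is the minor of $g$ indexed by $I\cap\Pi'$. The minors of $g$ indexed by $\{d_i\}$, by $\Pi'\smallsetminus\{u_j\}$, and by $\Pi'$ are $\pm a_i$, $\pm b_j$, and $\pm1$, respectively. So for an order ideal $I$, Lemma 3.5.1 applied to $w_{p,q}$ gives
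$$s^*\Delta_I=\begin{cases}\pm\prod_{d_i\in I}a_i&\text{if }e\notin I,\\[2pt] \pm\prod_{u_j\notin I}b_j&\text{if }e\in I.\end{cases} \tag{7}$$

*The open set.* Every dot $h$ satisfies
$$\tau_h=\frac{\Delta_{\le h}}{\Delta_{<h}}=\frac{\Delta_{\not>h}}{\Delta_{\not\ge h}}.$$
Apply (7) to these two fractions.

- The first shows that $\tau_{d_i}$ is regular along the image of $s$, with pullback $\pm a_i$.
- The second shows that $\tau_{u_j}^{-1}$ is regular along the image of $s$, with pullback $\pm b_j$.
- Suppose $h$ is incomparable to $e$. Both terms of the first fraction pull back to the same monomial in the $a_i$. Both terms of the second pull back to the same monomial in the $b_j$. So $\tau_h^{-1}$ is regular at $s(g)$, with value $1$, unless $\prod a_i=\prod b_j=0$ at $g$.

Let $U$ be the open set where all these functions are regular. The locus $\prod a_i=\prod b_j=0$ has codimension two in $Z_{p,q}$, so $U$ satisfies the first condition of Definition 3.3.1.

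*The retraction.* Since $e$ covers each $d_i$ and is covered by each $u_j$, the sets
$$I=\{h<e\}\smallsetminus\{d_1,\ldots,d_p\},\qquad J=\{h\not>e\}\cup\{u_1,\ldots,u_q\}$$
are order ideals. By (7), $\Delta_I$ and $\Delta_J$ pull back to $\pm1$. Lemma 3.5.1 gives
$$\Delta_{<e}=\Delta_I\prod_i\tau_{d_i},\qquad\Delta_{\le e}=\Big(\Delta_J\prod_{h\text{ incomparable to }e}\tau_h^{-1}\Big)\prod_j\tau_{u_j}^{-1}. \tag{8}$$

Consider the square submatrix on the rows and columns of the dots $h\le e$. Let $r$ be the row of $d_1$, and let $c$ be the column of $d_p$. The Desnanot–Jacobi identity reads
$$F_0\,\Delta_{\le e}=\pm F_1\,\Delta_{<e}\pm F_2F_3, \tag{9}$$
where the minors $F_k$ of this submatrix are obtained by the following deletions.

| minor | deleted rows | deleted columns |
|---|---|---|
| $F_0$ | $r$, $\operatorname{row}e$ | $c$, $\operatorname{col}e$ |
| $F_1$ | $r$ | $c$ |
| $F_2$ | $\operatorname{row}e$ | $c$ |
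| $F_3$ | $r$ | $\operatorname{col}e$ |

At $s(g)$, the submatrix is, after reordering, the direct sum of an identity matrix and
$$\begin{pmatrix}0&\xi'&x\\ \eta'&P&0\\y&0&1\end{pmatrix}.$$
Here $r$ and $c$ are the first row and column, and $e$ is the southeast corner. Since $\det P=\pm1$, the minors $F_0,F_1,F_2,F_3$ pull back to $\pm1,\pm1,\pm x,\pm y$.

Substitute (8) into (9). Absorb the signs, and all factors that pull back to $\pm1$, into $\tau_{d_1}$ and $\tau_{u_1}^{-1}$. The result is equation (1) in $p+q+2$ regular functions on $U$. These define $\pi:U\to Z_{p,q}$, and $\pi\circ s$ only changes the signs of coordinates. ∎

## 3.6. Bands

Let $Y_t=\operatorname{Spec}R_t(L_t)$. The band $L_3$ has rows and columns numbered $0,\ldots,8$. It contains all of row $4$ and all of column $4$.

**Proposition 3.6.1.** *The variety $Y_3$ retracts in codimension one onto $Z_{4,4}$.*

*Proof.* *The section.* Define $s$ by the following filling of $L_3$:
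$$\begin{pmatrix}
0&0&0&0&1&&&&\\
0&0&0&0&b_4&y&&&\\
0&0&0&0&b_3b_4&yb_3&y&&\\
0&0&0&0&b_2b_3b_4&yb_2b_3&yb_2&y&\\
1&a_1&a_1a_2&a_1a_2a_3&-x&b_1b_2b_3&b_1b_2&b_1&1\\
&y&ya_2&ya_2a_3&a_2a_3a_4&0&0&0&0\\
&&y&ya_3&a_3a_4&0&0&0&0\\
&&&y&a_4&0&0&0&0\\
&&&&1&0&0&0&0
\end{pmatrix}.$$
We must check that every submatrix contained in $L_3$ has rank at most two. By density we may assume that all coordinates are nonzero.

Let $E$ be the rank-one matrix
$$\Big(a_1,\ y,\ \frac y{a_2},\ \frac y{a_2a_3}\Big)^{T}\Big(1,\ a_2,\ a_2a_3,\ \frac{a_2a_3a_4}y\Big),$$
placed in rows $4,\ldots,7$ and columns $1,\ldots,4$, and extended by zeros. Obtain $E'$ by rotating $E$ through $180^\circ$ and replacing each $a_i$ by $b_i$. By (1), the filling agrees with $E+E'$ in rows and columns $1,\ldots,7$. This settles the submatrices lying there.

Next, a submatrix within columns $0,\ldots,3$ has rank at most one. Indeed, if it uses column $0$, then only row $4$ can be nonzero, and otherwise it is a submatrix of $E$. A submatrix using row $0$ lies within columns $0,\ldots,4$, so it has rank at most two. The same argument, rotated or transposed, treats submatrices using row $8$, column $0$, or column $8$. Thus $s$ maps $Z_{4,4}$ to $Y_3$.

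*A normal form.* Adding multiples of column $4$ to other columns preserves $Y_3$, and so does adding multiples of row $4$ to other rows. Given $(m_{ij})\in Y_3$, first use the pivots $m_{04}$ and $m_{84}$ to make $m_{0j}=0$ for $j\le3$ and $m_{8j}=0$ for $j\ge5$. Then use the pivots $m_{40}$ and $m_{48}$ to make $m_{10}=m_{78}=0$.

These operations define a morphism on the open set where the four pivots are nonzero. That open set contains the image of $s$, which the operations fix pointwise. From now on $m_{ij}$ denotes the resulting entry.

Bordering by row $0$ and column $4$ shows that every $2\times2$ minor in $L_3$ within columns $0,\ldots,3$ now vanishes. The same holds within columns $5,\ldots,8$, using row $8$. In particular $m_{40}m_{13}=m_{10}m_{43}=0$, so $m_{13}=0$. Similarly $m_{75}=0$. The $3\times3$ minor in rows $1,4,7$ and columns $3,4,5$ then gives
$$m_{14}m_{45}m_{73}=m_{15}(m_{44}m_{73}-m_{43}m_{74}). \tag{10}$$

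*The retraction.* Define $\pi$ by
$$x=-m_{44},\qquad y=m_{73},\qquad a_1=m_{41},\qquad a_4=m_{74},\qquad b_1=m_{47},$$
$$a_2=\frac{m_{42}}{m_{41}}=\frac{m_{52}}{m_{51}},\qquad a_3=\frac{m_{43}}{m_{42}}=\frac{m_{63}}{m_{62}},$$
$$b_2=\frac{m_{46}}{m_{47}}=\frac{m_{36}}{m_{37}},\qquad b_3=\frac{m_{45}}{m_{46}}=\frac{m_{25}}{m_{26}},$$
$$b_4=\frac{m_{44}m_{73}-m_{43}m_{74}}{m_{45}}=\frac{m_{14}m_{73}}{m_{15}}.$$
The paired expressions agree as rational functions on $Y_3$, by the vanishing $2\times2$ minors and (10). They satisfy (1), since
$$a_1a_2a_3a_4+b_1b_2b_3b_4=m_{43}m_{74}+(m_{44}m_{73}-m_{43}m_{74})=-xy.$$
Reading off the entries of the displayed filling shows that $\pi\circ s$ is the identity.

The first denominator in each pair is nonzero along $s$ wherever $a_1a_2a_3b_1b_2b_3\ne0$. The second denominator in each pair pulls back to $y$. So $\pi$ can fail to be regular along $s$ only where $y=a_1a_2a_3b_1b_2b_3=0$. By (1), this locus lies in $\{y=\prod a_i=\prod b_j=0\}$, which has dimension $7$. Since $\dim Z_{4,4}=9$, the proof is complete. ∎

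**Lemma 3.6.2.** *Let $t\ge3$, and suppose $L_t$ is obtained from a ladder $L$ by deleting rows and columns. Then $\operatorname{Spec}R_t(L)$ retracts in codimension one onto $Y_3$.*

*Proof.* Forgetting the extra rows and columns maps $\operatorname{Spec}R_t(L)$ to $Y_t$. Filling them with zeros gives a section. So we may assume $L=L_t$.

The $t-3$ rows and columns numbered $5,\ldots,t+1$ lie wholly in $L_t$, and deleting them leaves $L_3$. Let $U\subseteq Y_t$ be the set where the square block in which they meet is invertible. The Schur complement of this block is a filling of $L_3$. Its $3\times3$ minors are, up to sign, $t\times t$ minors in $L_t$ divided by the determinant of the block. This defines $\pi:U\to Y_3$.

In the other direction, insert an identity block and fill the rest of its rows and columns with zeros. Ranks increase by at most $t-3$, so this maps $Y_3$ into $U$. It is a section of $\pi$. ∎

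## 3.7. Proof of Theorems A, B, and C

The open subset in Theorem A comes from Proposition 3.4.1 and the product decomposition recalled before it. The statement about degrees is Proposition 3.2.1. It implies that the origin of $Z_{p,q}$ is not $D$-simple, and Lemma 1.1.2 carries this to the product.

Under the hypothesis of Theorem B, Proposition 3.5.2 retracts $\overline X_w\cap GL_n$ in codimension one onto $Z_{p,q}$. By Proposition 3.2.1 and Lemma 3.3.2, some point of $\overline X_w\cap GL_n$ is not $D$-simple. Hence $\mathbb C[\overline X_w]$ is not $D$-simple. The map $\overline X_w\cap GL_n\to X_w$ is a Zariski-locally trivial bundle whose fiber $B$ is open in an affine space. So the image of that point in $X_w$ is not $D$-simple either, by Lemma 1.1.2.

For Theorem C, suppose $R_t(L)$ were $D$-simple. Apply Lemma 3.3.2 first to Lemma 3.6.2 and then to Proposition 3.6.1. It follows that $\mathbb C[Z_{4,4}]$ is $D$-simple, contrary to Proposition 3.2.1.

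Finally, purity and regularity are preserved by localization. The assertions about pure subrings in Theorems B and C therefore follow from Lemma 1.1.3. ∎
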